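# Bistable boundary conditions implying bifurcations of every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which bifurcations of a family of vector fields $X_\theta$, $\theta\in P$, can be forced by its behaviour over $\partial P$. Take any persistent local bifurcation, or any other persistent phenomenon such as a horseshoe. We prove that there is a ball $P$, and a family of bistable gradient systems over $\partial P$ whose only local bifurcations are folds, such that every generic extension to $P$ displays this phenomenon on a locally invariant manifold. If $P$ need only be simply connected, the boundary family can be free of all bifurcations. The same holds for catastrophes of potentials. In contrast, folds on the boundary never force a degenerate minimum. In particular, an S-shaped bifurcation graph does not imply an attracting cusp.

---

Local bifurcation theory describes a family of dynamical systems near a degenerate restpoint, but it does not say when such a restpoint has to exist. Applied catastrophe theory bridged this gap with an inference: hysteresis on the boundary of a parameter region should reveal a cusp inside [2]. The inference was disputed [3]. Stewart [4] justified a version for potentials of one variable, and Guckenheimer [5] gave a condition forcing four cusps. Rand and Sáez [1] treated generic two-parameter families with finitely many restpoints and periodic orbits, in any phase dimension. They showed that an S-shaped graph of restpoints over the boundary implies a cusp or a fold-Hopf point.

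These results raise a general question. With any number of parameters, which bifurcations can be deduced from a boundary over which there is only bistability and folds? There are reasons to expect a short list. Any two Morse–Smale flows are joined by an arc with only simple bifurcations [6]. Igusa showed that higher singularities can be removed from families of functions [7]. Indeed, a family with only folds extends with only folds, whatever the number of parameters, provided that its unstable spaces are compatibly framed [8].

We show that the list contains everything, including chaos. We also show that, for potentials, it contains no catastrophe which is itself a minimum. Related results for other problems are the characteristic classes that force particular Lagrangian singularities [9], and the theorem that no finite list of multisingularities realises all homology classes [10].

The following picture explains the mechanism. Consider $d$ uncoupled switches $\dot v_j=v_j-v_j^3$, with $d$ a power of 2. This system is symmetric under a 2-group that acts absolutely irreducibly. If the switches are turned off through symmetric systems, the linear part at the origin stays scalar, and so $d$ eigenvalues cross zero together. An asymmetric path avoids this by turning them off one at a time. Now place the system in a much larger phase space in every orthogonal position, and try to turn off all these copies continuously in the position. Carlsson's solution of the Segal conjecture [11] implies that the symmetric obstruction survives, so a restpoint of corank $d$ must appear. A periodicity argument transfers this obstruction to a sphere of parameters. Finally, a restpoint of large corank has every low-dimensional phenomenon in its unfolding.

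The use of Carlsson's theorem to prove Borsuk–Ulam statements goes back to Bartsch [12]. Recording kernels by a normal bordism class follows Koschorke [13]. Obtaining dynamics by realising jets on centre manifolds is also an established method [14].

## 1. Main results

The phase space $M$ is a closed Euclidean ball, and $P\subset\mathbb R^k$ is a compact domain with piecewise smooth boundary. Families $X_\theta(x)$ are $C^\infty$ in $(x,\theta)$ and point strictly inwards on $\partial M$. For a family of potentials $f_\theta$ we impose this condition on $-\nabla f_\theta$.

A *boundary condition* is a family over $\partial P$. Its *extensions* to $P$ form a non-empty convex set, which we give the $C^\infty$ topology. The *corank* of a restpoint $x$ is $\dim\ker DX_\theta(x)$. A *fold* of a potential is a critical point of corank one whose third derivative along the kernel is non-zero.

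We call a boundary condition *bistable* if it consists of gradient fields with two hyperbolic attractors, the same for all $\theta\in\partial P$, whose basins are the two sides of a fixed hyperplane. We consider two types.

- **Type A.** $P$ is a ball, and every non-hyperbolic restpoint over $\partial P$ is a fold.
- **Type B.** $P$ is simply connected, and the fields over $\partial P$ are rotated copies of a single Morse–Smale field. Thus there are no local or global bifurcations over $\partial P$.

Let $Y_\mu$, $\mu\in D^c$, be a smooth family of vector fields on the closed disc $D^m$. We say that $X$ *realises* $Y$ if, for every $r$ and every $\varepsilon>0$, there are

- a smooth map $\mu\mapsto\theta(\mu)\in P$,
- a constant $\lambda>0$, and
- a $C^{r+1}$ family of embeddings $\iota_\mu:D^m\to M$,

such that $X_{\theta(\mu)}$ is tangent to the image of $\iota_\mu$ and $\lambda\,\iota_\mu^*X_{\theta(\mu)}$ is $\varepsilon$-close to $Y_\mu$ in $C^r(D^m\times D^c)$. We call $X$ *$(m,q)$-universal* if it realises every such family, for every $c$, that consists of polynomial vector fields of degree at most $q$.

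**Theorem 1.** *For all $m,q\ge1$ there is a bistable boundary condition of type A, and one of type B, for which an open dense set of extensions is $(m,q)$-universal.*

**Notes.**

1. By the Weierstrass theorem, every non-empty $C^r$-open class of families $Y_\mu$ has a polynomial member. So any such class can be forced. This covers persistent local and homoclinic bifurcations of every codimension.
2. In particular, a suspended horseshoe can be forced. All generic extensions then contain flows of positive entropy, although every flow over $\partial P$ is gradient.
3. Genericity is needed, since gradient extensions exist.
4. The dimensions of $M$ and $P$ are large, and the proof gives no bounds for them. The invariant discs need not be attracting.

There is a corresponding result in catastrophe theory. Recall that a germ is *$q$-determined* if it is right equivalent to every germ with the same $q$-jet. Every germ of finite codimension is $q$-determined for some $q$.

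**Theorem 2.** *For all $m\ge 1$ and $q\ge3$ there is a bistable boundary condition of each type with the following property. In an open dense set of extensions by potentials, every $q$-determined germ $g$ on $\mathbb R^m$ with zero 2-jet occurs at a critical point, up to right equivalence and the addition of a constant and a nondegenerate quadratic form in the other variables. It is versally unfolded there.*

Both theorems rest on a statement that needs no genericity.

**Theorem 3.** *For every $d$ there is a bistable boundary condition of each type, with $k\ge d\dim M$, such that every extension by vector fields has a restpoint of corank at least $d$.*

The last theorem shows that one cannot require the forced catastrophe to be a minimum. It applies to every $P$ and $M$.

**Theorem 4.** *Suppose that a family of potentials over $\partial P$ has no degenerate critical point with positive semidefinite Hessian, apart from folds. Then it has a non-empty open set of extensions by potentials in which every local minimum is nondegenerate.*

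For example, take the values of $x^4/4-\theta^1x^2/2-\theta^2x$ over the boundary of the square $|\theta^i|\le1$. This is an S/Z boundary condition in the sense of [1], so its generic extensions have cusps. In the open set of Theorem 4 all these cusps are dual. Thus the assertion in Note 4 of [1], that some cusp must join two attractors, needs a further hypothesis.

## 2. Proof of Theorems 1, 2 and 3

**Preliminaries.** In Theorem 3 we may assume that $d\ge2$ is a power of 2. Let $V=\mathbb R^d$ and $K=O(V)$. Under conjugation,
$$\operatorname{End}V=\mathbb R\oplus L,\qquad L=W\oplus\Lambda,$$
where $W$ consists of the traceless symmetric matrices and $\Lambda$ of the skew ones. Let $G\subset K$ be the 2-group generated by the sign changes and a cyclic permutation of the coordinates. Only scalar real or complex matrices commute with $G$. Hence $V^G=L^G=0$.

Let $E_i\subset\operatorname{Hom}(V,\mathbb R^i)=iV$ be the Stiefel manifold $\{e^Te=1\}$. The group $K$ acts freely on it, with quotient the Grassmannian $B_i$. A representation of $K$ will also denote the associated bundle, $B_i^U$ denotes the Thom space of $U$, and a subscript $+$ denotes a disjoint base point. We have
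$$TE_i\oplus\mathbb R\oplus W\cong iV,\qquad TB_i\oplus\mathbb R\oplus L\cong iV.\tag{1}$$
The stable tangent bundle of any free quotient $E/K$ is identified with $TE-\Lambda$.

For $\Gamma=G$ or $K$ and a virtual representation $U$, let $\pi^U_\Gamma(E)$ be the group of stable equivariant maps $E_+\to S^U$. We omit $E$ when it is a point. We use the following standard structure [15, 16].

- There are products and Gysin maps, satisfying the projection and base change formulae. The Gysin map to a point is written $\int_E$.
- The inclusion $S^0\to S^U$ defines the Euler class $a_U\in\pi^U_\Gamma$. If $j$ is the inclusion of the transverse zero set of an equivariant map to $U$, then $j_!j^*$ and $j^*j_!$ are multiplication by $a_U$.
- Atiyah duality gives $\pi_K^{TB_i+U-r}(E_i)\cong\pi^s_r(B_i^U)$.
- Passing to $G$-fixed points gives a multiplicative map $\pi_G^U\to\pi^s_{-\dim U^G}$. It vanishes if $\dim U^G>0$. If $\dim U^G=0$, its value is an integer, which we call $\deg$.

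Identities are understood up to the Burnside ring units that come from reordering representations. These have degree $\pm1$. We localise all $G$-equivariant groups at 2, and we show that $K$-equivariant classes are non-zero by restricting them to $G$.

**Lemma 1.** *Fix $U$ and $s\ge1$. For all large $i$, any element of $\pi_G^U$ that pulls back to zero on $E_i$ is divisible by $2^s$. Consequently, a non-zero element of $\pi^U_G$ has non-zero pull-back to $E_i$ for all large $i$.*

**Proof.** Carlsson's theorem [11] says that, for a finite 2-group, the map from the equivariant sphere spectrum $\mathbb S$ to $F(EG_+,\mathbb S)$ is a 2-adic equivalence. Taking $EG=\bigcup E_i$, we get
$$\pi_G^U/2^s\hookrightarrow\pi_G^U(\mathrm{pt};\mathbb Z/2^s)\cong\varprojlim_i\pi_G^U(E_i;\mathbb Z/2^s).$$
There is no $\varprojlim^1$ term because the groups are finite. The finite group on the left therefore injects at a finite stage. The last assertion follows because $\pi_G^U$ is finitely generated over $\mathbb Z_{(2)}$. ∎

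**Proposition 1.** *Theorem 3 holds for type B.*

**Proof.** On $\mathbb R\oplus V$ consider the $G$-invariant potential
$$h(z,v)=d(z^2-1)^2+(z^2-\tfrac12)|v|^2+\tfrac14\sum v_j^4 .$$
A critical point with $z\ne0$ and $v\neq0$ would satisfy $2d(1-z^2)=|v|^2\le d(1-2z^2)$, which is impossible. So the critical points are the two minima $(\pm1,0)$ and the points $(0,v)$ with $v\in\{0,\pm1\}^d$. All are nondegenerate, and the latter are unstable in the $z$ direction.

On the invariant hyperplane $z=0$ the gradient flow is a product of one-dimensional flows, so it is Morse–Smale there. The stable manifolds of the saddles lie in this hyperplane, and their unstable manifolds are transverse to it. Hence $-\nabla h$ is Morse–Smale, with basins $z>0$ and $z<0$.

Put $h_s=(1-s)h+\frac s2(z^2+|v|^2)$ for $0\le s\le1$. For an isometric embedding $e$ of $V$ in a Euclidean space, put
$$h_{s,e}(z,x)=h_s(z,e^Tx)+\tfrac12|x-ee^Tx|^2 .$$
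One sufficiently large radius makes all the fields $-\nabla h_{s,e}$ point inwards. For $e\in E_n$, the potential $h_{0,e}$ depends only on the class of $e$ in $Q=E_n/G$. The corresponding fields are rotated copies of one bistable Morse–Smale field on $\mathbb R^{n+1}$.

We next define an invariant. Let $X_{e,s}$, for $(e,s)\in E\times[0,1]$, be an equivariant family of inward fields on a ball in a representation $U$ of $G$. Assume that $E$ is compact, that the family is continuous in the $C^1$ topology, and that the restpoints are nondegenerate for $s=0,1$. For $\Phi\in\operatorname{Hom}(V,U)$ consider
$$(e,s,x,\Phi)\longmapsto\big(-X_{e,s}(x),\,-DX_{e,s}(x)\Phi,\ \Phi^T\Phi-1\big).\tag{2}$$
This map takes values in $U\oplus\operatorname{Hom}(V,U)\oplus\mathbb R\oplus W$. Its zero set is compact and avoids the boundary of the interval and of the ball. The Pontryagin–Thom construction therefore gives a class $\omega(X)\in\pi_G^W(E)$, with three properties.

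1. It vanishes if no restpoint has corank at least $d$, since (2) then has no zeros.
2. It is invariant under homotopies through such families. By linear interpolation, it depends only on the families at $s=0,1$.
3. It is unchanged on adding a representation that carries the field $\dot x'=-x'$. Indeed, this suspends (2), once the new term of $\Phi^T\Phi$ is removed by a homotopy that does not move the zeros.

Let $\omega_0\in\pi_G^W$ be the invariant of the path $-\nabla h_s$. On $G$-fixed points we have $v=0$, and $\Phi$ is $\tau$ times the inclusion of $V$. There (2) becomes
$$\Big(z\big[4d(1-s)(z^2-1)+s\big],\ \ \tau\big[(1-s)(2z^2-1)+s\big],\ \ \tau^2-1\Big).$$
A zero with $z\neq0$ would give $4d(1-z^2)=1-2z^2\ge0$, which is impossible. So the zeros are $(z,s,\tau)=(0,\frac12,\pm1)$. The Jacobian equals $2(1-4d)$ at both. Hence $\deg\omega_0=\pm2$, and by Lemma 1 we can fix $n>d$ with $\omega_0|_{E_n}\ne0$.

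The family $-\nabla h_{s,e}$, $e\in E_n$, has invariant $\omega_0|_{E_n}$. To see this, add a copy of $V$ by property 3. Then deform $(e,0):V\to\mathbb R^n\oplus V$ through the embeddings $(\cos t\,e,\sin t\,\mathrm{id})$ to $(0,\mathrm{id})$, and remove $\mathbb R^n$ by property 3. Consequently, every homotopy from the family $-\nabla h_{0,e}$ over $Q$ to the constant family $-\mathrm{id}$ contains a restpoint of corank at least $d$.

Take $k\ge\max\{2\dim Q+2,\ d(n+1)\}$ and embed $Q$ in $S^k$. Let $P$ be the complement of an open tubular neighbourhood, regarded as a domain in $\mathbb R^k$. By general position, $P$ is $(k-\dim Q-2)$-connected. Pull back the family $-\nabla h_{0,e}$ along the sphere bundle $\partial P\to Q$. This is a bistable boundary condition of type B.

For dimensional reasons the sphere bundle has a section, and the section is null-homotopic in $P$. Any extension thus gives a homotopy from the family over $Q$ to a constant family, which we may take to be one of the boundary fields. Join this field to $-\mathrm{id}$ by a generic path. Along that path all coranks are at most one, so the restpoint of corank at least $d$ belongs to the extension. ∎

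For type A the parameter manifold $Q$ must be replaced by a sphere. The necessary homotopy class is constructed in Appendix 1.

**Proposition 2.** *There are $n$ and $k\ge d(n+1)$, and a based map*
$$\varphi:S^{k-1+n}\to S^n\wedge (B_n)_+,$$
*whose stable class has non-zero image in $\pi^s_{k-1}(B_{n+1}^L)$ under the inclusion $B_n\subset B_{n+1}$ followed by the zero section.*

We also use the $h$-principle of Igusa and Eliashberg–Mishachev [17], in the form of [18, Corollary C]. Let $\mathcal G$ be the space of 3-jets at a point of $\mathbb R^n$ that are regular, nondegenerate or folds. Consider the functions on $D^n$ that equal $|x|^2/2$ near $\partial D^n$ and have all their jets in $\mathcal G$. The theorem says that the jet map is a weak equivalence from this space to the space of maps $D^n\to\mathcal G$ that agree with the jet of $|x|^2/2$ near $\partial D^n$.

**Proposition 3.** *Theorem 3 holds for type A.*

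**Proof.** Let $D$ be a disc of dimension $k+n$. Consider a map $(\xi,A):D\to\mathbb R^n\times\operatorname{End}\mathbb R^n$ such that at each point of $\partial D$ either $\xi\ne0$ or $\dim\ker A<d$. Then $(\xi,A|_\Pi)$, for $\Pi\in B_n$, is a section of $\mathbb R^n\oplus nV$ over $D\times B_n$ with no zeros on the boundary. By (1), the zero set of a transverse perturbation defines a class
$$\Omega(\xi,A)\in\pi^s_{k-1}(B_n^L).$$
It depends only on the homotopy class of the boundary map subject to the stated condition. It vanishes if that condition holds on all of $D$.

Identify a plane $\Pi$ with the orthogonal projection onto it, and put
$$\mathcal C=\mathbb R^n\times\{1-s\Pi:\ \Pi\in B_n,\ 0\le s\le2\}.$$
The second factor is the cone on $B_n$. Let $\mathcal C'$ be the complement of the copy $\{\xi=0,\ s=1\}$ of $B_n$. It is homotopy equivalent to the join $S^{n-1}*(B_n)_+\simeq S^n\wedge(B_n)_+$. The suspension of this equivalence identifies the mapping cone of $\mathcal C'\subset\mathcal C$ with the Thom space of the trivial normal bundle of $B_n$.

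Regard $\varphi$ as a map $\partial D\to\mathcal C'$, and extend it to a map $D\to\mathcal C$ transverse to $B_n$. The inverse image $Z$ of $B_n$ is a framed manifold, and $Z\to B_n$ represents the stable class of $\varphi$ up to sign.

For this map, the zero set of $(\xi,A|_\Pi)$ is the graph of $Z\to B_n$. The normal directions to the graph are $\xi$, $s$ and $T_\Pi B_n$. The derivative of the section carries them isomorphically to $\mathbb R^n$, the scalars in $\operatorname{End}\Pi$, and $\operatorname{Hom}(\Pi,\Pi^\perp)$ respectively. Its cokernel is $L$. A transverse perturbation therefore cuts $Z$ by a section of $L$. Thus $\Omega$ is, up to sign, the image of $\varphi$ under the zero section.

Regarding $(\xi,A)$ as the jet $\langle\xi,x\rangle+\frac12\langle Ax,x\rangle$ embeds $\mathcal C'$ in $\mathcal G$. Let $P=D^k$ and $D=P\times D^n$. The jet of $|x|^2/2$ gives a null-homotopic map from $\partial D$ to the connected space $\mathcal G$. Alter it on a small ball in $\partial P\times\operatorname{int}D^n$ so that it becomes homotopic to $\varphi$.

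The $h$-principle now gives a smooth family $f_\theta$, $\theta\in\partial P$, whose only degenerate critical points are folds and whose jets represent this class. Extend it smoothly to all $\theta\in P$ and $x\in\mathbb R^n$, keeping it equal to $|x|^2/2$ for $|x|\ge1$. Then $\Omega(\nabla f,D^2f)$ is the class just computed.

To obtain bistability, take a cut-off $\beta(z)$ equal to 1 for $|z|\le\frac14$ and to 0 for $|z|\ge\frac12$. Put
$$F_\theta(z,x)=R(z^2-1)^2+\tfrac12|x|^2+\beta(z)\big(f_\theta(x)-\tfrac12|x|^2\big).$$
For large $R$, the derivative $\partial_zF$ vanishes only at $z=0,\pm1$. Let $M$ be a large ball in $\mathbb R^{n+1}$. Over $\partial P$, the family $-\nabla F$ is a bistable boundary condition of type A.

The section defining $\Omega(\nabla F,D^2F)\in\pi^s_{k-1}(B_{n+1}^L)$ has all its zeros at $z=0$. Near there its two new components are $\partial_zF$ and $\partial_z^2F\,dz|_\Pi$. They cut out $\{z=0,\ \Pi\in B_n\}$ transversally, and on this submanifold the remaining components form the section for $f$. Hence $\Omega(\nabla F,D^2F)$ is the image of $\Omega(\nabla f,D^2f)$, up to the automorphism induced by $-1$ on the normal bundle $\mathbb R\oplus V$. It is non-zero by Proposition 2.

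Let $X$ be any extension of this boundary condition. The straight line from $(-X,-DX)$ to $(\nabla F,D^2F)$ is constant over $\partial P$, and its first component does not vanish on $\partial M$. Therefore $\Omega(-X,-DX)\neq0$, and $X$ has a restpoint of corank at least $d$. ∎

Propositions 1 and 3 prove Theorem 3. From now on $n=\dim M$, and for an order $p$ we put $\ell=\binom{m+p}{p}-1$.

**Proof of Theorem 1.** Take $p=q+1$ and a boundary condition from Theorem 3 with $d\ge\ell+1$. Let $\mathcal U$ be the set of extensions for which there are an interior parameter $\theta_0$ and local coordinates $(u,y)\in\mathbb R^m\times\mathbb R^{n-m}$ in the interior of $M$ such that:

1. the map sending $\theta$ to the $p$-jet at $0$ of $u\mapsto X_\theta(u,0)$ vanishes at $\theta_0$ and is a submersion there;
2. the matrix $B=\partial\dot y/\partial y$ at $(0,\theta_0)$ is hyperbolic.

The set $\mathcal U$ is open by the implicit function theorem. To see that it is dense, apply Lemma 2 of Appendix 2 to the restpoint given by Theorem 3, cutting off the perturbation in $\theta$. This arranges everything except the submersion property. The jet space has dimension $n(\ell+1)\le k$, so a further small perturbation, linear in $\theta-\theta_0$ near $\theta_0$, arranges that too.

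Let $X\in\mathcal U$. For small polynomial vector fields $a$ of degree at most $q$ on $\mathbb R^m$, choose $\theta(a)$ smoothly, with $\theta(0)=\theta_0$, so that
$$X_{\theta(a)}(u,0)=(a(u),0)+O(|u|^{p+1}).$$
Adjoin the equation $\dot a=0$. The extended system has a centre manifold $y=H(u,a)$, tangent to $y=0$ and of any prescribed finite smoothness.

We claim that $H$ has zero $p$-jet. Suppose that its first non-zero homogeneous term $H_j$ has degree $2\le j\le p$. The terms of degree $j$ in the invariance equation give
$$D_uH_j\cdot a(0)=BH_j .$$
The operator on the left lowers the degree in $u$, so it is nilpotent. It commutes with the invertible matrix $B$. Hence $H_j=0$, which proves the claim.

The reduced equation is therefore $\dot u=a(u)+\rho(u,a)$, where $\rho$ has zero $(q+1)$-jet at $(0,0)$. Given $Y_\mu$, put $u=\epsilon w$ and $a(u)=\epsilon^{q+1}Y_\mu(u/\epsilon)$. The coefficients of $a$ and their $\mu$-derivatives are $O(\epsilon)$, and
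$$\epsilon^{-q}\dot w=Y_\mu(w)+\epsilon^{-q-1}\rho(\epsilon w,a).$$
If $H$ is chosen of class $C^{r+q+2}$, the last term is $O(\epsilon)$ in $C^r(D^m\times D^c)$. Thus $X$ realises $Y$. ∎

**Proof of Theorem 2.** Take $p=q$ and a boundary condition from Theorem 3 with $d\ge\ell+\binom{\ell+2}3$. Repeat the first part of the preceding proof, using Lemma 3 of Appendix 2. We obtain an open dense set of extensions having a parameter $\theta_0$ and coordinates $(u,y)$ in which $\partial_y^2f_{\theta_0}(0)$ is invertible and
$$\theta\longmapsto\big(j^qf_\theta(\cdot,0)\text{ modulo constants},\ \ j^q\partial_yf_\theta(\cdot,0)\big)$$
vanishes and is a submersion at $\theta_0$. Again the target has dimension at most $n(\ell+1)\le k$.

Choose a subfamily $\theta(a)$ on which this pair equals $(a,0)$. The solution $y(u)$ of $\partial_yf_{\theta(a)}=0$ is then $O(|u|^{q+1})$. By the splitting lemma with parameters, $f_{\theta(a)}$ is equivalent to the sum of a nondegenerate quadratic form and the function $f_{\theta(a)}(u,y(u))$. The $q$-jet of this function is $a$ plus a constant.

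For $a=j^q\big(g(\epsilon\,\cdot)\big)$ with $\epsilon$ small, this function is right equivalent to $g$ plus a constant. The Jacobian ideal of a $q$-determined germ contains every germ with zero $q$-jet, so varying $a$ gives a versal unfolding. For these standard facts see [19]. ∎

## 3. Proof of Theorem 4

Call a critical point of a function $F$ *soft* if its Hessian is positive semidefinite and some unit vector $v$ satisfies
$$\partial_v^2F=\partial_v^3F=0,\qquad\partial_v^4F\ge0 .$$
Every degenerate local minimum is soft. By compactness, having no soft point is an open condition on families. So it suffices to find one extension with no soft point.

Start with any extension $f$. By hypothesis and compactness there is a compact neighbourhood $P_0$ of $\partial P$ with the following property.

$(*)$ Over $P_0$, no critical point of $f$ with positive semidefinite Hessian has $\partial_v^2f=\partial_v^3f=0$ for a unit vector $v$.

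Choose an interior point $y$ so close to $\partial M$ that it is critical for no $f_\theta$, and put $g=|x-y|^2$. Choose a smooth function $s:P\to[0,1]$ equal to 0 on $\partial P$ and to 1 outside $P_0$. For $T>0$ define
$$F=-T\log\big((1-s)e^{-f/T}+s\,e^{-g/T}\big).$$
Then $\nabla F=(1-w)\nabla f+w\nabla g$, where $w=s\,e^{(F-g)/T}\in[0,1]$. So $-\nabla F$ points inwards and $F$ is an extension. We show that it has no soft point when $T$ is small.

For a unit vector $v$ put
$$\Delta_j=\partial_v^j(g-f),\qquad m_j=(1-w)\partial_v^jf+w\,\partial_v^jg,\qquad\kappa=\frac{w(1-w)}T,\qquad b=\frac{\Delta_1^2}T.$$
The $\Delta_j$ and $m_j$ are bounded independently of $T$. Since $\partial_vw=-\kappa\Delta_1$, differentiation gives
$$\begin{aligned}
\partial_v^2F&=m_2-\kappa\Delta_1^2,\\
\partial_v^3F&=m_3+\kappa\Delta_1\big((1-2w)b-3\Delta_2\big),\\
\partial_v^4F&=m_4-\kappa\big(4\Delta_1\Delta_3+3\Delta_2^2-6(1-2w)b\Delta_2+(1-6T\kappa)b^2\big).
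\end{aligned}$$

Suppose that there are soft points for a sequence $T\to0$. They lie over $P_0$, because $F=g$ elsewhere. Pass to a subsequence on which $x,\theta,v$ and $w$ converge.

At the limit $\nabla(g-f)\ne0$, since otherwise $f_\theta$ and $g$ would have a common critical point. Apply the first formula in the direction of $\nabla(g-f)$. As the Hessian of $F$ is semidefinite, $\kappa$ is bounded. Hence $w$ tends to 0 or 1.

Now use the direction $v$ that makes the point soft. The third formula gives $\kappa b^2\le C(1+\kappa b)$, so $\kappa b^2$ is bounded. Therefore $\kappa b^a$ is bounded for $0\le a\le2$. Since $|\Delta_1|=\sqrt{Tb}$, the first two formulae show that $m_2\to0$ and $m_3\to0$.

If $w\to1$, then $m_2\to2$, a contradiction. If $w\to0$, the limit is a critical point of $f_\theta$ with $\partial_v^2f=\partial_v^3f=0$. Its Hessian is semidefinite because $D^2F\le(1-w)D^2f+wD^2g$. This contradicts $(*)$. ∎

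## Appendix 1: Spheres in the Grassmannian

We prove Proposition 2, using the notation of the Preliminaries.

The group $K$ acts on $SU(d)$ by conjugation. Left translation identifies the tangent bundle equivariantly with $\mathfrak{su}(d)\cong L$, so there is a class $[SU(d)]\in\pi_K^{-L}$. The $G$-fixed points are the $d$ scalar matrices in $SU(d)$, and each counts positively. Put
$$b=a_\Lambda[SU(d)]^2\in\pi_K^{-W-L},\qquad\alpha=a_Va_L\,b\in\pi_K^{V-W}.$$
Then $\deg\alpha=\pm d^2$.

A *unit of period $N$* on $E_i$ is an invertible class in $\pi_K^{N(V-d)}(E_i)$. Some positive multiple of any vector bundle over a finite complex is stably fibre homotopy trivial [16]. Hence each $E_i$ carries units of arbitrarily large period.

**Step 1. There are $i\ge d$ and a unit $t_0$ on $E_i$ such that $\alpha\int_{E_i}t_0$ is non-zero as a $G$-equivariant class.**

Choose $2^s>d^4$, and take $i\ge d$ as in Lemma 1 for this $s$ and $U=2V$. Let $t$ be a unit of period $N>0$ on $E_i$. Suppose that both classes $\alpha\int_{E_i}t^{\pm1}$ vanish.

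Let $S$ be the sphere of radius $\sqrt d$ in $iV$. The inclusion $j:E_i\to S$ is that of the transverse zero set of $e\mapsto e^Te-1\in W$. The exact sequence of the disc and its boundary is
$$\pi_G^U\longrightarrow\pi_G^U(S)\xrightarrow{\ \int_S\ }\pi_G^{U+1-iV}.$$
Since $\int_{E_i}=\int_S\circ\, j_!$, the classes $j_!(\alpha t^{\pm1})$ are pull-backs of classes
$$\gamma_\pm\in\pi_G^{V\pm N(V-d)}.$$
Restricting to $E_i$ gives $\gamma_\pm|_{E_i}=a_W\alpha\,t^{\pm1}$. Thus $\gamma_+\gamma_-$ and $(a_W\alpha)^2$ have the same pull-back to $E_i$. By the choice of $i$,
$$\deg(\gamma_+\gamma_-)\equiv\pm d^4\not\equiv0\pmod{2^s}.$$
But the $G$-fixed part of $V-N(V-d)$ has dimension $Nd>0$. So $\gamma_-$ vanishes on passing to fixed points, and $\deg(\gamma_+\gamma_-)=0$. This contradiction shows that $t$ or $t^{-1}$ serves as $t_0$. Call its period $N_0$.

**Step 2. Changing the period.**

By Lemma 1, the class $\alpha\int_{E_i}t_0$ has non-zero pull-back to some $E_l$. Take a unit $t_1$ of large period $N_1$ on $E_{i+l}$, and put
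$$t_2=t_0\cdot t_1|_{E_i},\qquad n=N_0+N_1-i,\qquad k=(n+i)d-1 .$$
Then $k\ge d(n+1)$.

The two maps $E_i\times E_l\to E_{i+l}$ sending $(e,e')$ to $(e,0)$ and to $(0,e')$ are equivariantly homotopic through $(\cos\tau\,e,\sin\tau\,e')$. So on $E_i\times E_l$ the factor $t_1$ can be regarded as coming from $E_l$. Base change and the projection formula give
$$\Big(\alpha\int_{E_i}t_2\Big)\Big|_{E_l}=\Big(\alpha\int_{E_i}t_0\Big)\Big|_{E_l}\cdot t_1|_{E_l}\neq0 .$$
Therefore $\alpha\int_{E_i}t_2$ has non-zero pull-back to $E_{n+1}$ once $n+1\ge l$.

**Step 3. The stable class.**

Put $y=b\int_{E_i}t_2$. By (1), its grading is
$$-W-L+(n+i)(V-d)-(iV-1-W)=TB_n-(k-1).$$
So $y|_{E_n}$ is dual to a class $\varphi\in\pi^s_{k-1}((B_n)_+)$.

The submanifold $E_n\subset E_{n+1}$ is the transverse zero set of the last row, which is an equivariant map to $V$. Hence the image of $\varphi$ in $\pi^s_{k-1}((B_{n+1})_+)$ is dual to $a_Vy|_{E_{n+1}}$. Its further image in $\pi^s_{k-1}(B_{n+1}^L)$ is dual to
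$$a_La_V\,y|_{E_{n+1}}=\Big(\alpha\int_{E_i}t_2\Big)\Big|_{E_{n+1}}\ne0 .$$

**Step 4. Desuspension.**

It remains to represent $\varphi$ after only $n$ suspensions. Let $C=(E_i\times E_n)/K$, with projections $p_1:C\to B_i$ and $p_2:C\to B_n$. By base change, $y|_{E_n}=p_{2!}\,p_1^*(bt_2)$. Dually, $\varphi$ is the stable composite
$$S^{k-1}\longrightarrow B_i^{\,nV-1-W}\longrightarrow C_+\xrightarrow{\ p_2\ }(B_n)_+ .$$
The first map is dual to $bt_2$. The second is the fibrewise Pontryagin–Thom collapse for $E_n\subset nV$.

Choose a bundle $\eta$ over $B_i$ with $\mathbb R\oplus W\oplus\eta\cong\mathbb R^c$. After $c$ suspensions the second map is an actual map $B_i^{nV\oplus\eta}\to S^c\wedge C_+$. The first is then a stable map $S^{k-1+c}\to B_i^{nV\oplus\eta}$, whose target is $(nd-1)$-connected. By Freudenthal's theorem it is represented by an actual map if $k-1+c\le2nd-2$.

The numbers $i,l,c$ and $N_0$ do not depend on $N_1$. For large $N_1$ this inequality holds, as do $c\le n$ and $l\le n+1$. Suspending the composite $n-c$ more times proves Proposition 2. ∎

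## Appendix 2: Flattening a restpoint of high corank

Recall that $\ell=\binom{m+p}p-1$. Given orthonormal vectors $e_\alpha\in\mathbb R^n$, indexed by the $\ell$ multi-indices with $1\le|\alpha|\le p$, put
$$\psi(u)=\sum u^\alpha e_\alpha,\qquad u\in\mathbb R^m .$$
For $t>0$ the image of $t\psi$ is a graph over an $m$-plane. So there are coordinates $(u,y)$ in which $t\psi(u)=(u,0)$. All perturbations below are cut off outside a fixed neighbourhood of the origin.

**Lemma 2.** *Let $X$ have a restpoint of corank at least $\ell$ at the origin. After an arbitrarily $C^\infty$-small perturbation there are coordinates $(u,y)$ in which $X(u,0)=O(|u|^{p+1})$ and $\partial\dot y/\partial y$ is hyperbolic at the origin.*

**Proof.** Take the $e_\alpha$ in $\ker DX(0)$. Then
$$X(t\psi(u))=\sum c_\alpha(t)u^\alpha+O(|u|^{p+1}),\qquad c_\alpha(t)=O(t^2).$$
Subtract the linear field $t^{-1}\sum\langle x,e_\alpha\rangle c_\alpha(t)$, whose size is $O(t)$. This gives the first property. Now fix $t$ and add $\delta\,y\,\partial_y$. This preserves the first property, and gives the second for all sufficiently small $\delta\ne0$. ∎

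**Lemma 3.** *Let $f$ have a critical point of corank $d\ge\ell+\binom{\ell+2}3$ at the origin. After an arbitrarily $C^\infty$-small perturbation there are coordinates $(u,y)$ in which $df(u,0)=O(|u|^{p+1})$ and $\partial_y^2f(0)$ is invertible.*

**Proof.** We first find an $\ell$-plane in the kernel of the Hessian on which the cubic Taylor term of $f$ vanishes. This is a real case of Birch's theorem [20], and it has a short proof.

The group $(\mathbb Z/2)^\ell$ acts freely by sign changes on the orthonormal $\ell$-frames in the kernel. Restricting the cubic to the span of a frame gives a section of a sum of line bundles over the quotient, one for each of the $\binom{\ell+2}3$ cubic monomials. Each monomial has an odd exponent, so it defines a non-trivial character. The top Stiefel–Whitney class therefore comes from a non-zero element of the polynomial ring $H^*(B(\mathbb Z/2)^\ell;\mathbb F_2)$. This element remains non-zero on the quotient, because the frame manifold is $(d-\ell-1)$-connected. So the section has a zero, and we take the $e_\alpha$ to be that frame.

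Let $\xi=(\xi_\alpha)$ be the coordinates on this plane, and $\eta$ those on its orthogonal complement. Let $a(\xi)$ and $b(\xi)$ be the Taylor polynomials of degree $p+1$ of $f(\xi,0)-f(0)$ and $\partial_\eta f(\xi,0)$. Then $a=O(|\xi|^4)$ and $b=O(|\xi|^2)$.

Let $I$ be the ideal generated by the quadrics $\xi_\alpha\xi_\beta-\xi_{\alpha+\beta}$, where $\xi_\gamma=0$ for $|\gamma|>p$. Along $\psi$, the elements of $I$ and the differentials of elements of $I^2$ are $O(|u|^{p+1})$.

Every polynomial is congruent modulo $I$ to one of degree at most 1. Applying this to the coefficients of the generators shows that every polynomial is congruent modulo $I^2$ to one of degree at most 3. Reducing one monomial at a time, we obtain
$$a(t\xi)\equiv a_t(\xi)\pmod{I^2},\qquad b(t\xi)\equiv b_t(\xi)\pmod I .$$
Here $a_t$ has degree at most 3 and coefficients $O(t^4)$, while $b_t$ has degree at most 1 and coefficients $O(t^2)$.

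Subtract from $f$ the polynomial $a_t(\xi/t)+\langle b_t(\xi/t),\eta\rangle$, whose coefficients are $O(t)$. The differential of the result is $O(|u|^{p+1})$ along $t\psi(u)$. Finally, fix $t$ and add $\delta|y|^2$ with $\delta\neq0$ sufficiently small. ∎
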